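\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RS}{\mathit{RS}}

\begin{document}

\title{Lattices of tolerance-based rough sets: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J\"arvinen and Radeleczki that the rough sets
of a tolerance form an algebraic completely distributive lattice exactly when the tolerance
comes from an irredundant covering. For one direction, we identify the rough sets with
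three-valued functions on the covering, which are closed under pointwise joins and meets.
For the other, we obtain the covering from a single application of the complete distributive
law. We also give a short proof of their second main theorem, by which the rough sets form a
complete lattice if the tolerance has no induced path on five points. The universe may be
infinite, and no earlier results on rough sets are used.
\end{abstract}

\maketitle

\section{Introduction}

In the rough set theory of Z.~Pawlak \cite{Pawl82}, a subset $X$ of a universe $U$ is
observed through a relation $R$ which tells what objects look alike. Writing $R(x)$ for the
set of objects related to $x$, one replaces $X$ by its \emph{lower} and \emph{upper
approximations}
\[
X^\DOWN = \{x \in U \mid R(x) \subseteq X\} \quad\text{and}\quad
X^\UP = \{x \in U \mid R(x) \cap X \neq \emptyset\}.
\]
The pair $\A(X) = (X^\DOWN, X^\UP)$ is called the \emph{rough set} of $X$, and these pairs,
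compared by inclusion in both coordinates, make up the ordered set
\[
\RS = \{\A(X) \mid X \subseteq U\}.
\]

For an equivalence $R$, the structure of $\RS$ is well understood. It is a Stone lattice
\cite{PomPom88}, and M.~Gehrke and E.~Walker \cite{GeWa92} showed that it is a product of two-
and three-element chains, one for each class of $R$. For a \emph{tolerance}, that is, a
reflexive and symmetric relation, $\RS$ may fail to be a lattice \cite{Jarv01}. J.~J\"arvinen
and S.~Radeleczki proved two main theorems about this case. The first
\cite[Theorem~4.8]{JR14} says that $\RS$ is an algebraic completely distributive lattice
precisely when $R$ is induced by an irredundant covering. The second
\cite[Theorem~4.12]{JR14} says that $\RS$ is a complete lattice whenever $R$, viewed as a
graph, has no induced path on five points.

The proofs in \cite{JR14} have several layers. The Dedekind--MacNeille completion of $\RS$
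(see also \cite{Uma15}) is shown to be a subdirect product of two ortholattices of
approximations. These are identified with a concept lattice, whose complete distributivity is
decided by a criterion from \cite{GaWi99}. The existence of meets in $\RS$ rests on a long
construction \cite[Lemma~4.7]{JR14} using parities of distances in two parts of a subgraph,
and for the second theorem the set so constructed has to be corrected twice. The first
theorem has since been used to describe the completely join-irreducible rough sets and to
represent regular pseudocomplemented Kleene algebras \cite{JR18}; see \cite{JR19} for more on
irredundant coverings. Complete distributivity has also been studied for reflexive relations
\cite{JR24,JR26}, but those papers work in the completion, where the existence of meets is
not an issue.

Our aim is to prove both theorems directly from the definitions. For the first, we record for
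each member of the covering whether it lies outside $X$, is split by $X$, or lies inside $X$.
The lattice operations then become pointwise maxima and minima. This extends the description
of Gehrke and Walker from partitions to irredundant coverings. Three-valued functions are
also used in \cite{JR20}, for quasiorders, but there they are defined on $U$ and not on a
covering. Our argument for the converse adapts the classical proof that a completely
distributive complete Boolean algebra is atomic \cite{Tarski35}. For the second theorem, we
replace the parity construction by one maximal independent set. The underlying idea is
O.~Ore's observation that in a graph without isolated vertices, such a set and its complement
are both dominating \cite{Ore62}. From \cite{JR14} we borrow the use of points lying in just
one member of a covering, the recovery of the covering from the sets $R(x)$, and the plan of
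building a meet by enlarging a set $T$ of forced points.

Section~\ref{Sec:Prelim} fixes the terminology. The first theorem is proved in
Section~\ref{Sec:Coverings} and the second in Section~\ref{Sec:Paths}; these two sections can
be read independently. Section~\ref{Sec:Remarks} contains some closing comments.

\section{Preliminaries: Tolerances, coverings, and complete lattices}
\label{Sec:Prelim}

Throughout, $R$ is a tolerance on an arbitrary set $U$, and $X^c = U \setminus X$. We call the
sets $R(x)$ \emph{neighbourhoods}. Directly from the definitions,
\[
X^\DOWN \subseteq X \subseteq X^\UP, \qquad
X^\UP = \bigcup_{x \in X} R(x), \qquad
X^{c\DOWN} = X^{\UP c}.
\]
In particular, $X \subseteq Y$ implies $\A(X) \leq \A(Y)$. A point $x$ is \emph{isolated} if
$R(x) = \{x\}$. A set is a \emph{preblock} if any two of its points are related, and it is
\emph{independent} if no two distinct points of it are related. By Zorn's lemma, every subset
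of $U$ has a maximal independent subset.

A \emph{covering} is a family $\mathcal{H}$ of nonempty sets with union $U$. It \emph{induces}
$R$ if two points are related exactly when some member of $\mathcal{H}$ contains both. It is
\emph{irredundant} if no member can be omitted, or equivalently, if each $B \in \mathcal{H}$
contains a point that belongs to no other member.

A complete lattice is \emph{completely distributive} if it satisfies
\[
\bigwedge_{i \in I} \bigvee_{j \in J} x_{i,j}
= \bigvee_{\varepsilon \colon I \to J} \, \bigwedge_{i \in I} x_{i,\varepsilon(i)}
\]
for all index sets $I$ and $J$. This law holds in finite chains and passes to direct products
and complete sublattices. An element $x$ is \emph{compact} if, whenever $x$ is below the join
of a set, it is below the join of a finite subset. A complete lattice is \emph{algebraic} if
each element is a join of compact ones.

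\section{Rough sets determined by irredundant coverings}
\label{Sec:Coverings}

Let $\mathbf{3}$ be the chain $0 < 1 < 2$. For a covering $\mathcal{H}$ and $X \subseteq U$,
we define $f_X \colon \mathcal{H} \to \mathbf{3}$ by
\[
f_X(B) =
\begin{cases}
0 & \text{if } B \cap X = \emptyset,\\
2 & \text{if } B \subseteq X,\\
1 & \text{otherwise.}
\end{cases}
\]
A singleton cannot be split by $X$, and a set inside $X$ cannot meet a set outside $X$. Hence
$f_X$ belongs to the set $L(\mathcal{H})$ of all maps $f \colon \mathcal{H} \to \mathbf{3}$
such that
\begin{enumerate}[({L}1)]
\item $f(B) \neq 1$ if $|B| = 1$;
\item $f(B) \leq f(C) + 1$ if $B \cap C \neq \emptyset$.
\end{enumerate}
We order $L(\mathcal{H})$ pointwise.

\begin{proposition} \label{Prop:Representation}
If an irredundant covering $\mathcal{H}$ induces $R$, then $\A(X) \mapsto f_X$ is an
order-isomorphism from $\RS$ onto $L(\mathcal{H})$.
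\end{proposition}

\begin{proof}
For each $B \in \mathcal{H}$, fix a point $d_B \in B$ lying in no other member. Since $R(x)$
is the union of the members containing $x$, we have
\begin{align*}
x \in X^\DOWN &\iff f_X(B) = 2 \text{ for all $B$ containing $x$},\\
x \in X^\UP &\iff f_X(B) \geq 1 \text{ for some $B$ containing $x$}.
\end{align*}
Thus $f_X \leq f_Y$ implies $\A(X) \leq \A(Y)$. Taking $x = d_B$, we see that $f_X(B) = 2$
means $d_B \in X^\DOWN$ and that $f_X(B) \geq 1$ means $d_B \in X^\UP$. This gives the reverse
implication, so the map is a well-defined order-embedding.

To see that it is onto, let $f \in L(\mathcal{H})$ and put
\[
T = \bigcup \{B \mid f(B) = 2\}, \qquad
X = T \cup \{ d_B \mid f(B) = 1 \text{ and } B \cap T = \emptyset \}.
\]
If $f(B) = 2$, then $B \subseteq X$. If $f(B) = 0$, then $B$ misses $T$ by (L2), and so $B$
misses $X$. Let $f(B) = 1$. If $B$ meets $T$, then $B$ meets $X$ and $d_B \notin X$. If $B$
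misses $T$, then $B \cap X = \{d_B\}$, which differs from $B$ by (L1). In all cases,
$f_X(B) = f(B)$.
\end{proof}

The next proposition works in the opposite direction.

\begin{proposition} \label{Prop:Preblock}
Let $\RS$ be a completely distributive complete lattice. If $a \, R \, b$, then $a$ and $b$
lie in a common neighbourhood $R(d)$ which is a preblock.
\end{proposition}

\begin{proof}
We first note that
\begin{equation} \label{Eq:Join}
\A(Z) = \bigvee_{i \in I} \A(X_i) \quad \text{implies} \quad
Z^\UP = \bigcup_{i \in I} X_i^\UP .
\end{equation}
Here $\supseteq$ is trivial, and $\subseteq$ holds because $\A(\bigcup_i X_i)$ is an upper
bound of the $\A(X_i)$.

For $u \in U$, put $X_{u,0} = \{u\}$ and $X_{u,1} = R(u)^c$. Then
\[
X_{u,0}^\UP = R(u), \qquad u \notin X_{u,1}^\UP, \qquad X_{u,0}^\UP \cup X_{u,1}^\UP = U.
\]
By \eqref{Eq:Join}, we have $\A(X_{u,0}) \vee \A(X_{u,1}) = \A(Z)$ for some $Z$ with
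$Z^\UP = U$. This join is above $\A(\{a\})$: if $x \in \{a\}^\DOWN$, then $R(x)$ is a
singleton meeting $Z$, and so $x \in Z^\DOWN$. Complete distributivity now yields
\begin{align*}
\A(\{a\}) &= \A(\{a\}) \wedge \bigwedge_{u \in U} \big( \A(X_{u,0}) \vee \A(X_{u,1}) \big)\\
&= \bigvee_{\varepsilon \colon U \to \{0,1\}}
\Big( \A(\{a\}) \wedge \bigwedge_{u \in U} \A(X_{u,\varepsilon(u)}) \Big).
\end{align*}
Since $b \in \{a\}^\UP$, by \eqref{Eq:Join} some term $\A(D)$ of the last join satisfies
$b \in D^\UP$. Let $\varepsilon$ be its index, and choose $d \in D$ with $b \in R(d)$. Then
\[
R(d) \subseteq D^\UP \subseteq R(a) \cap \bigcap_{u \in U} X_{u,\varepsilon(u)}^\UP .
\]
In particular, $d \in R(a)$, that is, $a \in R(d)$. Finally, let $u \in R(d)$. Because
$u \notin X_{u,1}^\UP$, we must have $\varepsilon(u) = 0$, whence $R(d) \subseteq R(u)$. Thus
$R(d)$ is a preblock.
\end{proof}

We can now prove the first theorem of J\"arvinen and Radeleczki.

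\begin{theorem} \label{Thm:First}
For a tolerance $R$ on $U$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item some irredundant covering of $U$ induces $R$;
\item $\RS$ is an algebraic completely distributive lattice;
\item $\RS$ is a completely distributive complete lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): By Proposition~\ref{Prop:Representation}, we may consider
$L(\mathcal{H})$ instead of $\RS$. Conditions (L1) and (L2) hold for the constants $0$ and $2$
and are preserved by pointwise maxima and minima. So $L(\mathcal{H})$ is a complete sublattice
of $\mathbf{3}^{\mathcal{H}}$, and hence completely distributive. For $B \in \mathcal{H}$ and
$k \in \{1,2\}$, let $j_{B,k}$ be the meet of all $f \in L(\mathcal{H})$ with $f(B) \geq k$.
Then $j_{B,k} \leq f$ if and only if $f(B) \geq k$. As joins are pointwise maxima, each
$j_{B,k}$ is compact, and each $f \in L(\mathcal{H})$ is the join of the elements $j_{B,k}$
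below it.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): Let $\mathcal{H}$ consist of the neighbourhoods that are preblocks. By
Proposition~\ref{Prop:Preblock} and the reflexivity of $R$, this is a covering inducing $R$.
Suppose that $R(d), R(e) \in \mathcal{H}$ and $d \in R(e)$. Since $R(e)$ is a preblock,
$R(e) \subseteq R(d)$. Also $e \in R(d)$, which gives $R(d) \subseteq R(e)$ in the same way.
Hence $R(d)$ is the only member containing $d$, and $\mathcal{H}$ is irredundant.
\end{proof}

\begin{example}
If $\mathcal{H}$ is a partition, then (L2) imposes nothing, and
Proposition~\ref{Prop:Representation} becomes the product decomposition of \cite{GeWa92}. If
$U = \{a,b,c\}$ and $\mathcal{H} = \{\{a,b\},\{b,c\}\}$, then $\RS$ is isomorphic to
$\mathbf{3} \times \mathbf{3}$ with $(0,2)$ and $(2,0)$ removed.
\end{example}

\section{Rough sets determined by tolerances without long induced paths}
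\label{Sec:Paths}

A sequence of distinct points is an \emph{induced path} if two different terms are related
exactly when they are consecutive. In these terms, condition (C) of \cite{JR14} reads:
\begin{itemize}
\item[(C)] There is no induced path on five points.
\end{itemize}
Meets in $\RS$ will be supplied by the following lemma.

\begin{lemma} \label{Lem:Extension}
Assume {\rm (C)}. Let $T$ and $F$ be disjoint sets, each a union of neighbourhoods, such that
$T \cup F$ contains all isolated points. Then there is $Z \subseteq U$ with
$Z^\DOWN = T^\DOWN$ and $Z^{c\DOWN} = F^\DOWN$.
\end{lemma}

\begin{proof}
Put $W = (T \cup F)^c$, $T_0 = T \setminus F^\UP$, and $F_0 = F \setminus T^\UP$. We claim that
\begin{equation} \label{Eq:NoConflict}
W \cap T_0^\UP \cap F_0^\UP = \emptyset .
\end{equation}
Otherwise, some $w \in W$ is related to points $v \in T_0$ and $v' \in F_0$. Choose $a$ and
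$a'$ with $v \in R(a) \subseteq T$ and $v' \in R(a') \subseteq F$. In the sequence
$(a,v,w,v',a')$, consecutive terms are related. No other terms are, because
$R(a) \subseteq T$, $R(v) \cap F = \emptyset$, and $R(a') \subseteq F$. The terms are distinct,
since $a,v \in T$, $w \in W$, $v',a' \in F$, and $w$ is related to $v$ and $v'$ but not to $a$
or $a'$. This contradicts (C).

Now let
\[
Z_0 = T \cup (W \cap F_0^\UP) \qquad \text{and} \qquad Z = Z_0 \cup M,
\]
where $M$ is a maximal independent subset of $W \setminus Z_0^\UP$. Since
$T \subseteq Z \subseteq F^c$, we have $T^\DOWN \subseteq Z^\DOWN$ and
$F^\DOWN \subseteq Z^{c\DOWN}$. The sets $Z^\DOWN$ and $Z^{c\DOWN}$ are disjoint, so it
remains to check that each $x \notin T^\DOWN \cup F^\DOWN$ lies in neither. For this we find a
point of $R(x)$ on the side of $Z$ opposite to $x$.
\begin{enumerate}[\rm (i)]
\item Let $x \in T$. If $R(x)$ meets $F$, we are done. Otherwise $x \in T_0$, and as
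$x \notin T^\DOWN$, there is $w \in R(x) \cap W$. Then $w \notin Z_0$ by
\eqref{Eq:NoConflict}, and $w \notin M$ because $w \in Z_0^\UP$.
\item Let $x \in F$. If $R(x)$ meets $T$, we are done. Otherwise $x \in F_0$, and as
$x \notin F^\DOWN$, there is $w \in R(x) \cap W$. Then $w \in Z_0$.
\item If $x \in W \cap Z_0$, then $x$ is related to a point of $F$.
\item If $x \in M$, then $x$ is not isolated, so it is related to some $y \neq x$. We have
$y \notin M$ by independence, and $y \notin Z_0$ because $x \notin Z_0^\UP$.
\item If $x \in W \setminus Z$, then $x$ is related to a point of $Z_0$ or, by maximality, to
a point of $M$. \qedhere
\end{enumerate}
\end{proof}

This leads to the second theorem of J\"arvinen and Radeleczki.

\begin{theorem} \label{Thm:Second}
Under condition {\rm (C)}, the ordered set $\RS$ is a complete lattice.
\end{theorem}

\begin{proof}
It suffices to show that every family $\{\A(X_i)\}_{i \in I}$ has a meet. Let $T$ be the union
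of the neighbourhoods contained in every $X_i$, and let $F$ be the union of the neighbourhoods
disjoint from some $X_i$. These sets are disjoint, and each isolated point lies in one of
them. Take $Z$ as in Lemma~\ref{Lem:Extension}. Then $Z^\DOWN = T^\DOWN = \bigcap_i X_i^\DOWN$.
Moreover, for any $Y \subseteq U$,
\begin{align*}
Y^\UP \subseteq X_i^\UP \text{ for all } i
&\iff \text{each neighbourhood missing some $X_i$ misses $Y$}\\
&\iff F \subseteq Y^c \iff F^\DOWN \subseteq Y^{c\DOWN} \iff Y^\UP \subseteq Z^\UP .
\end{align*}
The third equivalence holds because $F$ is a union of neighbourhoods, and the fourth because
$F^\DOWN = Z^{c\DOWN} = Z^{\UP c}$. Thus $\A(Y)$ is a lower bound of the family if and only if
$\A(Y) \leq \A(Z)$.
\end{proof}

For completeness, we add the standard counterexample (see \cite{Jarv01,JR14}) and deduce
\cite[Corollary~4.14]{JR14}.

\begin{example} \label{Ex:Path}
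Let $U$ consist of an induced path $(a,b,c,d,e)$, and write sets as words. The rough sets
$\A(ab) = (a,abc)$ and $\A(ac) = (\emptyset,abcd)$ have the upper bounds $\A(abc) = (ab,abcd)$
and $\A(abd) = (a,U)$. Their join could therefore only be $\A(Z) = (a,abcd)$ for some $Z$. But
$Z^\DOWN = \{a\}$ forces $a,b \in Z$ and $c \notin Z$, while $e \notin Z^\UP$ forces
$d,e \notin Z$. Then $d \notin Z^\UP$, a contradiction. So $\RS$ is not a lattice.
\end{example}

For $X \subseteq U$, let $R_X = R \cap (X \times X)$, and let $\RS_X$ be the ordered set of
rough sets of this tolerance on $X$.

\begin{corollary}
Each of the following is equivalent to {\rm (C)}:
\begin{enumerate}[\rm (a)]
\item every $\RS_X$ is a complete lattice;
\item every $\RS_X$ with $|X| = 5$ is a lattice;
\item every relation $R_X \circ R_X \circ R_X$ is an equivalence on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
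Condition (C) passes to each $R_X$, so it implies (a) by Theorem~\ref{Thm:Second}. Clearly (a)
implies (b), and (b) implies (C) by Example~\ref{Ex:Path}. A shortest path within $X$ between
two points is induced, so under (C) it has at most three steps. Hence $R_X \circ R_X \circ R_X$
is the transitive closure of $R_X$, and (c) holds. If (C) fails, then (c) fails for the set $X$
of points of an induced path on five points.
\end{proof}

\section{Some concluding remarks}
\label{Sec:Remarks}

Proposition~\ref{Prop:Representation} gives somewhat more than Theorem~\ref{Thm:First} needs.
It shows that the lattice $\RS$ of an irredundant covering depends only on which members
intersect and which are singletons. The elements $j_{B,k}$ correspond to the completely
join-irreducible rough sets found in \cite{JR18}, and passing from $X$ to $X^c$ corresponds to
passing from $f$ to $2 - f$.

In Section~\ref{Sec:Paths}, condition (C) was needed for Theorem~\ref{Thm:Second} only to
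obtain \eqref{Eq:NoConflict}. This equation rules out a point that one neighbour may need
inside $Z$ and another may need outside $Z$, which is the role of $c$ in
Example~\ref{Ex:Path}. The question raised in \cite{JR14} of describing all tolerances for
which $\RS$ is a lattice is not settled by our arguments.

\end{document}
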